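# The Competition Complexity of Combinatorial Prophet Secretary

Claude

*Autonomous unpublished manuscript*

## Abstract

An online algorithm sees $k$ independent copies of every buyer in random order, and competes with a prophet who sees one copy. The $(1-\epsilon)$-competition complexity is the least $k$ for which the algorithm obtains a $1-\epsilon$ fraction of the prophet's expected welfare. Ezra and Garbuz showed that it is $\Theta(\sqrt{\ln(1/\epsilon)})$ for a single item.

We determine its order for every downward-closed feasibility constraint. Apart from trivial constraints, it is $\Theta(\sqrt{\ln(1/\epsilon)})$ if the constraint is a matroid, and $\Theta(1/\sqrt\epsilon)$ otherwise. The matroid bound is attained by posted prices, with a constant that does not depend on the matroid. We also settle combinatorial auctions with gross substitutes buyers. There the answer is $\Theta\big(\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\big)$, and the lower bound already holds for unweighted bipartite matching.

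## 1 Introduction

Bulow and Klemperer [3] showed that a seller can make up for a simple auction by attracting one more bidder. Competition complexity [7] asks how much extra demand is needed in richer settings. When the simple mechanism must decide online, this becomes a question about prophet inequalities.

For a single item the question is well understood. If the copies arrive in consecutive blocks, then $\Theta(\ln\ln(1/\epsilon))$ copies are necessary and sufficient [1, 2]. Ezra and Garbuz [10] considered copies that arrive in random order, and proved a tight bound of $\Theta(\sqrt{\ln(1/\epsilon)})$.

Much less is known beyond a single item. Brustle et al. [2] proved an upper bound of $O(\ln(1/\epsilon))$ for XOS buyers in the block model. They asked whether faster convergence is possible, and what happens under matroid and matching constraints. We answer these questions for the random-order model.

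### 1.1 Our Contribution

We study two kinds of markets. In a *single-parameter* market each buyer has one value, and a downward-closed family specifies which sets of buyers can be served. In a *combinatorial auction* each buyer has a valuation over bundles of items. The table summarizes our results.

| Market | Competition complexity | Reference |
|---|---|---|
| Single item | $\Theta(\sqrt{\ln(1/\epsilon)})$ | [10] |
| Any matroid with more than one basis | $\Theta(\sqrt{\ln(1/\epsilon)})$ | Thm. 3.1 |
| Any downward-closed family that is not a matroid | $\Theta(1/\sqrt\epsilon)$ | Thm. 4.1 |
| Unit-demand buyers (bipartite matching) | $\Theta\big(\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\big)$ | Thm. 5.1 |
| Gross substitutes buyers | $\Theta\big(\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\big)$ | Thm. 5.1 |

All bounds are for $\epsilon\to0$. In the third row the family is fixed, and the constants depend on its size. All other constants are absolute. A matroid with only one basis needs just one copy, so the classification of single-parameter markets is complete.

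**Implications of our results.** First, the single-item rate characterizes matroids. On every matroid the loss decays like $e^{-\Omega(k^2)}$, whatever the rank. One violation of the exchange axiom slows the decay to $1/k^2$.

Second, our matroid algorithm posts prices. Applied to the positive parts of virtual values as in [4], it gives a Bulow–Klemperer theorem. For regular buyers and any matroid, sequential posted prices with $O(\sqrt{\ln(1/\epsilon)})$ copies earn a $1-\epsilon$ fraction of Myerson's revenue.

Third, letting buyers choose among items has a real cost. In bipartite matching, the best adaptive algorithm converges only at the rate that non-adaptive algorithms achieve for a single item in [10].

Our bounds concern the number of copies. We do not optimize constants or running time, and we do not treat valuations beyond gross substitutes.

### 1.2 Our Techniques

**Matroids.** We assign *floor* weights to a basis, so that two copies of the instance reach each floor except with probability $\delta=e^{-\Theta(k)}$. The floor is a matroid version of the low threshold of [10], and its construction resembles the closure procedure of [11]. The last $k/2$ copies secure the floor except with probability $\delta^{k/4}$. Before that, we collect the value above the floor using the balanced prices of [16], discounted over time as in [8].

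The main difficulty is a buyer whose copies arrive unusually early. Ignoring such buyers can lose $e^{-O(k)}$, and serving all of them can block valuable elements. We offer an early buyer a lower price, equal to a quantile of her threshold in the currently contracted matroid. The buyers who accept this price are sparse, so they do little harm. Those who decline it can be replaced later with overwhelming probability.

**Non-matroids.** We commit to a feasible set after seeing the first exceptionally high value. This loses only when two values are exceptional at once.

**Gross substitutes.** We resample the prophet's allocation many times for each buyer, so that every item receives a good bid in most copies. To resolve conflicts among these bids, we hide the supply. An item responds to a probe only with small probability, so each buyer faces a sparse random set of items. Greedy probing finds her best bundle in that set, and it never sees an available item without selling it. Two such processes, each blind to the other, together account for all the supply.

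### 1.3 Further Related Work

**Competition complexity.** The online version was introduced in [1, 2]. It has since been studied with correlated values [9], and for cost minimization by Azar and Biran (arXiv:2611.39782). The duplicates model for single-parameter constraints goes back to Hartline and Roughgarden [15].

**Prophet secretary.** Without extra copies, Ehsani et al. [8] obtained the ratio $1-1/e$ for matroids and XOS buyers. Recent progress on both is due to Esfandiari and Hajiaghayi (arXiv:2611.06891). Singhal (arXiv:2612.26657) determined the single-item ratio, $0.7226\ldots$. These results do not address the rate of convergence in $k$.

**Rounding and probing.** Resampling the prophet's supporting prices follows [12]. Greedy probing is in the spirit of [20], and Lemma 5.2 uses the standard correlation-gap calculation [21]. Super-exponentially small failure probabilities and knockout tournaments appear in online correlated selection [13].

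### 1.4 Organization

Section 2 gives the model and the standard facts we use. Sections 3, 4 and 5 treat matroids, non-matroids and gross substitutes, respectively. Each gives the algorithm first and the hard instance second.

## 2 Model

**Single-parameter markets.** Let $\mathcal F$ be a nonempty downward-closed family on a set $E$ of $n$ types. The values $X_e\ge0$ are independent, with known distributions and finite means. Let
$$\mathrm{OPT}=\mathbb E\max_{I\in\mathcal F}\sum_{e\in I}X_e .$$
The algorithm sees $k$ independent copies of each type. It accepts copies irrevocably, and their types must be distinct and form a set in $\mathcal F$. We delete types that belong to no feasible set.

**Combinatorial auctions.** There are $m$ items and $n$ buyers. Their valuations $v_i$ are independent, monotone and integrable, with $v_i(\emptyset)=0$. Here $\mathrm{OPT}$ is the expected optimal welfare. The algorithm sees $k$ independent copies of each buyer, and irrevocably gives each copy a bundle of unsold items. The items are not duplicated.

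**Continuous-time model.** Each copy arrives at an independent uniform time in $[0,1]$ and reveals its type and its value or valuation. This is equivalent to a uniformly random order.

**Competition complexity.** The $(1-\epsilon)$-competition complexity of a family $\mathcal F$, or of a class of valuations, is the least $k$ such that every instance has an online algorithm with $\mathbb E[\mathrm{ALG}]\ge(1-\epsilon)\mathrm{OPT}$.

**Simplifying assumptions and notation.** Extra copies can be ignored, so in upper bounds we take $k$ to be a large multiple of $4$. In Section 3.1 we assume that the values have no point masses. Adding small independent noise ensures this at an arbitrarily small loss.

For a random variable $W\ge0$ and $\delta\in(0,1)$, let
$$Q_\delta(W)=\max\{x\ge0:\Pr[W<x]\le\delta\}.$$
Thus $x\le Q_\delta(W)$ if and only if $\Pr[W<x]\le\delta$.

**Probability tools.** We use Harris's inequality [14]. If $f$ is a non-decreasing function and $g$ a non-increasing function of independent bits, then $\mathbb E[fg]\le\mathbb E[f]\,\mathbb E[g]$.

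### 2.1 Preliminaries

For a matroid $M$ with rank function $r$, write $r(S\mid A)=r(S\cup A)-r(A)$. For $w\in\mathbb R_{\ge0}^E$ let $w^{\ge v}=\{e:w_e\ge v\}$, and let $w\vee w'$ be the coordinatewise maximum. The maximum weight of an independent set in the contraction $M/A$ is
$$f_A(w)=\int_0^\infty r(w^{\ge v}\mid A)\,dv .$$
For $e\notin\operatorname{span}(A)$, the *threshold* of $e$ is
$$\theta_A(e,w)=f_A(w)-f_{A+e}(w)=\int_0^\infty\mathbf 1\big[e\in\operatorname{span}(A\cup w^{\ge v})\big]\,dv .$$
For $v>0$ we have $\theta_A(e,w)\ge v$ exactly when $e\in\operatorname{span}(A\cup w^{\ge v})$. The threshold is at least $w_e$, and it is non-decreasing in $A$ and in $w$.

**Observation 2.1.** If $I$ is independent in $M/A$, then $\sum_{e\in I}\theta_A(e,w)\le f_A(w)$.

Indeed, at most $r(w^{\ge v}\mid A)$ elements of $I$ lie in $\operatorname{span}(A\cup w^{\ge v})$.

We use three standard facts about a gross substitutes valuation $v$ and item prices $\lambda$; see [17, 18].

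- **(G1)** Start from the empty set and repeatedly add an item of $R$ with the largest positive marginal utility. The result maximizes $v(T)-\lambda(T)$ over $T\subseteq R$.
- **(G2)** The function $u(R)=\max_{T\subseteq R}\,(v(T)-\lambda(T))$ is monotone and submodular.
- **(G3)** The valuation $v$ is submodular. Hence every bundle $T$ has a *supporting vector* $a\ge0$ that vanishes outside $T$, with $a(T)=v(T)$ and $a(S)\le v(S)$ for all $S$.

## 3 Matroids

**Theorem 3.1.** *The $(1-\epsilon)$-competition complexity of every matroid with more than one basis is $\Theta(\sqrt{\ln(1/\epsilon)})$. The upper bound is uniform over all matroids and is achieved by posted prices.*

The upper bound is Lemma 3.1 and the lower bound is Lemma 3.6.

### 3.1 Matroids: Algorithm

**Lemma 3.1.** *There is an absolute constant $k_0$ such that, for $k\ge k_0$ and every matroid, a posted-price algorithm obtains $\mathbb E[\mathrm{ALG}]\ge(1-2e^{-k^2/256})\,\mathrm{OPT}$.*

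Set $\delta=e^{-k/64}$ and $t_0=1/16$. Let $Y=X\vee X'$, where $X'$ is an independent copy of the vector $X$. Let $Z$ be obtained from $X$ by replacing each coordinate with $0$ independently with probability $1/2$.

**The floor.** We choose a basis $b_1,b_2,\dots$ greedily, and write $B_i=\{b_1,\dots,b_i\}$. Let $b_i$ maximize $Q_\delta(\theta_{B_{i-1}}(e,Y))$ over $e\notin\operatorname{span}(B_{i-1})$. Let $h_i$ be the smaller of this maximum and $h_{i-1}$, where $h_0=\infty$. The vector $h$ gives weight $h_i$ to $b_i$ and weight $0$ to all other types.

By construction, whenever $h_i>0$,
$$\Pr\big[b_i\notin\operatorname{span}(B_{i-1}\cup Y^{\ge h_i})\big]\le\delta. \tag{1}$$
Conversely, for $v>0$ and $e\notin\operatorname{span}(h^{\ge v})$,
$$\Pr\big[e\notin\operatorname{span}(h^{\ge v}\cup Y^{\ge v})\big]>\delta. \tag{2}$$
To see (2), write $h^{\ge v}=B_{i-1}$. Then $h_i<v\le h_{i-1}$, so the maximum in step $i$ was less than $v$.

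Define the remaining floor and the remaining surplus by
$$H(A)=f_A(h),\qquad \sigma(A)=\mathbb E f_A(h\vee Y)-H(A)=\int_0^\infty\mathbb E\,r(Y^{\ge v}\mid A\cup h^{\ge v})\,dv .$$
For $e\notin\operatorname{span}(A)$ define
$$\pi_A(e)=\theta_A(e,h),\qquad \tau_A(e)=\mathbb E\,\theta_A(e,h\vee Y),\qquad q_A(e)=Q_\delta\big(\theta_A(e,h\vee Z)\big).$$
Both $\tau_A(e)$ and $q_A(e)$ are at least $\pi_A(e)$. Adding $e$ to $A$ lowers $H$ by $\pi_A(e)$ and lowers $\sigma$ by $\tau_A(e)-\pi_A(e)$.

**Lemma 3.2.** *We have*
$$H(\emptyset)+\frac{\sigma(\emptyset)}{1+\delta}\ge\mathrm{OPT}\qquad\text{and}\qquad\sum_e\mathbb E\big[X_e\mathbf 1[X_e>\pi_\emptyset(e)]\big]\le\frac{\mathrm{OPT}}\delta .$$

*Proof.* Fix $v>0$. Let $B=h^{\ge v}$, $S=X^{\ge v}$ and $S'=(X')^{\ge v}$. Let $\mu=\sum_{e\notin\operatorname{span}(B)}\Pr[X_e\ge v]$, so that $\mathbb E\,r(S\mid B)\le\mu$.

Each $e\in S'$ outside $\operatorname{span}(B\cup S\cup(S'-e))$ contributes one to $r(S'\mid B\cup S)$. By (2), this gives $\mathbb E\,r(S'\mid B\cup S)\ge\delta\mu$. Hence
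$$\mathbb E\,r(S\cup S'\mid B)\ge(1+\delta)\,\mathbb E\,r(S\mid B).$$
Since $r(S)\le r(B)+r(S\mid B)$, integrating over $v$ proves the first claim.

For the second claim, condition on $X_e=x>\pi_\emptyset(e)$. By (2), with probability at least $\delta$ the type $e$ is not spanned by the other types of value at least $x$. In that case the prophet selects $e$. ∎

**The algorithm.** Let $\gamma=\frac4\delta(8/15)^k$. Let
$$\alpha(t)=(1-\gamma)\big(1-e^{-k(t_0-t)/2}\big)\quad\text{for }t\le t_0,$$
and $\alpha(t)=0$ afterwards. Define
$$p_{A,t}(e)=(1-\alpha(t))\,\pi_A(e)+\alpha(t)\,\tau_A(e).$$
Call the first $k/2$ arriving copies of a type *primary*, and the others *reserve*. Suppose that a copy of $e$ arrives at time $t$, when the set of accepted types is $A$. If $e\in\operatorname{span}(A)$, reject it. Otherwise:

1. Accept a primary copy if its value exceeds $p_{A,t}(e)$.
2. Accept a reserve copy if its value exceeds $\min\{p_{A,t}(e),q_A(e)\}$.

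After time $t_0$ both prices equal $\pi_A(e)$.

Let $A_t$ be the set accepted before time $t$, and let $A^*$ be the final set. Write $A_t^{-c}$ for the set accepted before $t$ when copy $c$ is deleted from the input. Write $A_t^{-e}$ for the same set when all copies of $e$ are deleted.

**Observation 3.1.** On any input, if $e\notin A_t$, then deleting copies of $e$ does not change the decisions made before time $t$.

This holds because deletion can only turn reserve copies of $e$ into primary ones, whose price is at least as high.

For $e\notin\operatorname{span}(A)$ define the gain and the loss
$$g_t(A,e)=\mathbb E\big(X_e-p_{A,t}(e)\big)^+,\qquad \ell(A,e)=\mathbb E\big[\mathbf 1[X_e>q_A(e)]\,(\tau_A(e)-X_e)^+\big].$$
Both are $0$ for $e\in\operatorname{span}(A)$.

**Lemma 3.3.** *For all $A$ and $t$,*
$$\sum_e g_t(A,e)\ge\tfrac12(1-\alpha(t))\,\sigma(A)\qquad\text{and}\qquad\sum_e\ell(A,e)\le\tfrac2\delta\,\sigma(A).$$

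*Proof.* Let $I$ be a maximum-weight independent set of $M/A$ for the weights $h\vee Y$. Its expected weight is $H(A)+\sigma(A)$. By Observation 2.1, its total price is at most $H(A)+\alpha(t)\sigma(A)$. Every price is at least the corresponding coordinate of $h$, so
$$\sum_{e\notin\operatorname{span}(A)}\mathbb E\big(Y_e-p_{A,t}(e)\big)^+\ge(1-\alpha(t))\,\sigma(A).$$
The left side is at most $2\sum_e g_t(A,e)$, which proves the first claim.

For the second claim, Jensen's inequality gives
$$(\tau_A(e)-x)^+\le\int_x^\infty\Pr\big[e\in\operatorname{span}(A\cup h^{\ge v}\cup Y^{\ge v})\big]\,dv .$$
Fix $v$ and a realization of $Y$. Put $C=A\cup h^{\ge v}$ and $D=\operatorname{span}(C\cup Y^{\ge v})\setminus\operatorname{span}(A)$. It suffices to prove
$$\sum_{e\in D}\Pr[q_A(e)<X_e<v]\le\frac2\delta\,r(Y^{\ge v}\mid C). \tag{3}$$
Draw $Z$ independently. Let $J$ consist of those $e\in D$ for which $0<Z_e<v$ and
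$$e\notin\operatorname{span}\big(A\cup h^{\ge Z_e}\cup(Z^{\ge Z_e}-e)\big).$$
Listing $J$ in decreasing order of $Z$ shows that it is independent in $M/C$. Hence $|J|\le r(D\mid C)\le r(Y^{\ge v}\mid C)$.

On the other hand, condition on $Z_e=x$ with $q_A(e)<x<v$. By the definition of $q_A(e)$, we have $e\in J$ with probability at least $\delta$. Thus $\Pr[e\in J]\ge\frac\delta2\Pr[q_A(e)<X_e<v]$, and (3) follows. ∎

**Lemma 3.4.** $\mathbb E[\mathrm{ALG}]+\mathbb E[H(A^*)]\ge H(\emptyset)+\alpha(0)\,\sigma(\emptyset)$.

*Proof.* Accepting $e$ at time $t$ lowers the potential $H(A)+\alpha(t)\sigma(A)$ by exactly $p_{A,t}(e)$. Summing over the accepted copies $(e,x,t)$, we get
$$\mathrm{ALG}+H(A^*)=H(\emptyset)+\alpha(0)\sigma(\emptyset)+\sum\big(x-p_{A_t,t}(e)\big)+\int_0^{t_0}\alpha'(t)\,\sigma(A_t)\,dt. \tag{4}$$
Copies accepted after $t_0$ contribute non-negative terms to the sum.

Condition on a copy $c$ of $e$ arriving at time $t<t_0$. It faces the set $A_t^{-c}$. Since $p_{A,t}\le\tau_A$, its expected contribution is at least
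$$\mathbb E\,g_t(A_t^{-c},e)-\mathbb E\big[\mathbf 1[c\text{ is reserve}]\;\ell(A_t^{-c},e)\big].$$
By Observation 3.1, either $e\in A_t$ or $A_t=A_t^{-c}$. So the first term is at least $\mathbb E\,g_t(A_t,e)$, where $A_t$ refers to the unconditioned run.

The same observation gives $\ell(A_t^{-c},e)\le\ell(A_t^{-e},e)$. The event that $c$ is a reserve copy is independent of $A_t^{-e}$, and its probability is at most $2^kt_0^{k/2}=2^{-k}$. Moreover, with probability at least $(15/16)^k$, independently of $A_t^{-e}$, no copy of $e$ arrives before $t$. In that case $A_t=A_t^{-e}$. Hence the subtracted term is at most
$$2^{-k}\,\mathbb E\,\ell(A_t^{-e},e)\le(8/15)^k\,\mathbb E\,\ell(A_t,e).$$

Now sum over all copies and apply Lemma 3.3. The sum in (4) has expectation at least
$$\int_0^{t_0}\frac k2\big(1-\alpha(t)-\gamma\big)\,\mathbb E\,\sigma(A_t)\,dt .$$
Since $\alpha'=-\frac k2(1-\alpha-\gamma)$, this cancels the integral in (4). ∎

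**Lemma 3.5.** $\mathbb E[H(A^*)]\le\delta^{k/4}H(\emptyset)+k\,\delta^{k-2}\,\mathrm{OPT}$.

*Proof.* Call a copy of type $e$ and value $x$ *covered* if $e\in\operatorname{span}(A^*\cup h^{\ge x})$. A copy is covered if it is accepted, if its type is already spanned when it arrives, or if $x\le\pi_{A_t}(e)$ at that time. In particular, every copy arriving after $t_0$ is covered.

Let $U$ be the set of uncovered reserve copies, and let $A^+$ be $A^*$ together with their types. Adding the type of a copy $c\in U$ lowers $H$ by at most its value $x_c$. Therefore
$$H(A^*)\le H(A^+)+\sum_{c\in U}x_c .$$
We bound the two terms separately.

**The first term.** We have $H(A^+)=\sum_i h_i\,\mathbf 1[b_i\notin\operatorname{span}(A^+\cup B_{i-1})]$. Fix $i$ with $h_i>0$. Almost surely no value equals $h_i$. So each reserve copy of value $x\ge h_i$ satisfies $h^{\ge x}\subseteq B_{i-1}$, and its type lies in $\operatorname{span}(A^+\cup B_{i-1})$.

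The reserve values form $k/4$ independent samples of $Y$. By (1), the $i$-th indicator equals one with probability at most $\delta^{k/4}$. Thus $\mathbb E\,H(A^+)\le\delta^{k/4}H(\emptyset)$.

**The second term.** Fix a copy $c$ of $e$, and condition on its time $t<t_0$ and its value $x$. If $c\in U$, then the set $A=A_t^{-c}$ satisfies
$$e\notin\operatorname{span}(A)\qquad\text{and}\qquad\pi_\emptyset(e)<x\le q_A(e). \tag{5}$$
Label the copies of each type by $1,\dots,k$ in advance, giving $c$ the label $k$. For $j<k$, let $Z^j$ record the values of the copies labelled $j$ that arrive after time $1/2$, with zeros elsewhere. These are independent samples of $Z$, and all the recorded copies are covered. So $c\in U$ also implies the event
$$F_A:\qquad\theta_A(e,h\vee Z^j)<x\quad\text{for all }j<k .$$
For a fixed set $A$ satisfying (5), we have $\Pr[F_A]\le\delta^{k-1}$.

We claim that $\Pr[A_t^{-c}=A\text{ and }F_A]\le\Pr[A_t^{-c}=A]\Pr[F_A]$. Give each copy other than $c$ a bit indicating whether it arrives after time $1/2$. Given the bits, the two events depend on disjoint sets of copies, so they are independent.

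The conditional probability of $F_A$ does not depend on the bits of types in $A$, and it is non-increasing in the other bits. By Observation 3.1, the conditional probability of $A_t^{-c}=A$ is non-decreasing in those other bits. Harris's inequality, applied with the bits of types in $A$ fixed, proves the claim.

Summing over $A$ gives $\Pr[c\in U\mid t,x]\le\delta^{k-1}\mathbf 1[x>\pi_\emptyset(e)]$. By Lemma 3.2, $\mathbb E\sum_{c\in U}x_c\le k\delta^{k-2}\,\mathrm{OPT}$. ∎

*Proof of Lemma 3.1.* For large $k$ we have $\alpha(0)=(1-\gamma)(1-\delta^2)\ge1/(1+\delta)$ and $k\delta^{k-2}\le\delta^{k/4}$. By Lemmas 3.4, 3.5 and 3.2,
$$\mathbb E[\mathrm{ALG}]\ge(1-\delta^{k/4})\Big(H(\emptyset)+\frac{\sigma(\emptyset)}{1+\delta}\Big)-\delta^{k/4}\,\mathrm{OPT}\ge(1-2\delta^{k/4})\,\mathrm{OPT}.$$
Finally, $\delta^{k/4}=e^{-k^2/256}$. ∎

### 3.2 Matroids: Hardness

We embed the single-item instance of [10] in a circuit.

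**Lemma 3.6.** *For every matroid with more than one basis and every $k$, there is an instance on which every algorithm loses at least a fraction $8^{-k^2-k}/(3n)$ of $\mathrm{OPT}$.*

*Proof.* Take a circuit $C$ containing two distinct types $a$ and $b$. Give value $3$ to the other types in $C$, and value $0$ to the types outside $C$. Let $p=8^{-k}$ and $\eta=p^k$. Set $X_a=1$, and let $X_b$ equal $1+\eta$ with probability $1-p$ and $0$ otherwise.

With $V=3(|C|-2)+1$, we have $\mathrm{OPT}=V+(1-p)\eta\le3n$. No algorithm ever obtains more than $V+\eta$.

With probability at least $4^{-k}$, all copies of $a$ precede all copies of $b$. Condition on such an order. Accepting $a$ yields at most $V$. Rejecting all its copies yields at most $V-1+(1+\eta)(1-p^k)\le V$ in expectation. Hence the loss is at least $\eta(4^{-k}-p)\ge8^{-k^2-k}$. ∎

## 4 Non-Matroid Constraints

**Theorem 4.1.** *The $(1-\epsilon)$-competition complexity of every fixed downward-closed family that is not a matroid is $\Theta(1/\sqrt\epsilon)$.*

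### 4.1 Non-Matroids: Algorithm

**Lemma 4.1.** *For every downward-closed family on $n$ types, some algorithm obtains $\mathbb E[\mathrm{ALG}]\ge(1-O(n^2/k^2))\,\mathrm{OPT}$.*

*Proof.* Let $s=k/4$. Let $u_e(j)$ be the optimal stopping value for $j$ copies of $e$. Its increments are
$$d_e(j)=u_e(j+1)-u_e(j)=\mathbb E\big(X_e-u_e(j)\big)^+,$$
and they are non-increasing in $j$.

We may assume $u_e(k)\le\mathrm{OPT}$ for every $e$, since otherwise one type suffices. Then $d_e(s)\le\mathrm{OPT}/s$. So some $j\in\{s,\dots,2s-1\}$ has $d_e(j)-d_e(j+1)\le\mathrm{OPT}/s^2$.

For this $j$, put $u_e=u_e(j+1)$ and $D_e=(X_e-u_e)^+$. Then
$$\int_0^\infty\Pr[D_e>x]^2\,dx\le\Pr[X_e>u_e]\,d_e(j)\le\int_{u_e(j)}^{u_e}\Pr[X_e>x]\,dx=d_e(j)-d_e(j+1).$$
By Cauchy–Schwarz, $\mathbb E\min\{D_e,D_f\}\le\mathrm{OPT}/s^2$ for all $e\ne f$.

Define
$$U=\max_{I\in\mathcal F}\sum_{f\in I}u_f,\qquad U_e=\max_{e\in I\in\mathcal F}\sum_{f\in I-e}u_f,\qquad R_e=(X_e+U_e-U)^+,$$
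and let $\mu=\mathbb E\max_eR_e$. If $e$ maximizes $D_e$ within a feasible set $I$, then
$$\sum_{f\in I}X_f\le U+R_e+\sum_{f\in I-e}\min\{D_e,D_f\}.$$
Consequently
$$\mathrm{OPT}\le U+\mu+\frac{8n^2}{k^2}\,\mathrm{OPT}. \tag{6}$$
An algorithm can always obtain $U$, so we may assume $U\le\mathrm{OPT}$. Also $\mu\le\mathrm{OPT}$, because $R_e\le X_e$.

Let $t_0=1/16$ and $\beta(t)=1-e^{-k(t_0-t)}$. Before time $t_0$, the algorithm accepts the first copy with $R_e>\beta(t)\mu$, and commits to a set attaining $U_e$. If there is no such copy, it commits to a set attaining $U$. It fills each remaining type of the chosen set by optimal stopping on the last $k/2$ copies of that type.

Let $R$ be the value of $R_e$ for the copy accepted before $t_0$, or $0$ if there is none. Let $P(t)$ be the probability that nothing is accepted before $t$. Accounting as in (4) gives
$$\mathbb E[R]\ge\beta(0)\mu+\int_0^{t_0}P(t)\Big(k\sum_e\mathbb E\big(R_e-\beta(t)\mu\big)^++\beta'(t)\mu\Big)dt\ge\beta(0)\mu .$$
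The last step uses $\sum_e\mathbb E(R_e-\beta\mu)^+\ge(1-\beta)\mu$ and $\beta'=-k(1-\beta)$.

Let $G$ be the event that no type has more than $k/2$ arrivals by time $t_0$. It fails with probability at most $n2^{-k}$. On $G$, the expected reward given the first phase is at least $U+R$. The event $G$ is independent of the values, so $\mathbb E[R\,\mathbf 1_{G^c}]\le n2^{-k}\cdot kn\,\mathrm{OPT}$. Hence
$$\mathbb E[\mathrm{ALG}]\ge U+\mu-\big(e^{-k/16}+2n^2k\,2^{-k}\big)\mathrm{OPT}.$$
Together with (6), this proves the lemma. ∎

### 4.2 Non-Matroids: Hardness

**Lemma 4.2.** *If $\mathcal F$ is not a matroid, then for every $k$ there is an instance on which every algorithm loses at least a fraction $1/(32nk^2)$ of $\mathrm{OPT}$.*

*Proof.* We use the local form of the exchange axiom [19, Theorem 39.1]. It provides a set $S$ and distinct types $a,b,c\notin S$ such that $S+a+b$ and $S+c$ are feasible, while $S+c+a$ and $S+c+b$ are not.

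Give value $4$ to the types in $S$ and value $3/2$ to $c$. Each of $a$ and $b$ has value $1$ with probability $p=1/(2k)$, and $0$ otherwise. All other values are $0$. Then $\mathrm{OPT}=4|S|+3/2+p^2/2\le4n$.

An algorithm that accepts no positive copy of $a$ or $b$ obtains at most $4|S|+3/2$. Once it accepts such a copy, it must give up either $c$ or a type in $S$. A positive copy of the other type arrives later with conditional probability at most $kp=1/2$. So its conditional expected reward is again at most $4|S|+3/2$. The loss is therefore at least $p^2/2=1/(8k^2)$. ∎

## 5 Gross Substitutes

**Theorem 5.1.** *The $(1-\epsilon)$-competition complexity of gross substitutes buyers is $\Theta\big(\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}\big)$. The same holds for unit-demand buyers, even with item values in $\{0,1\}$.*

Unit-demand valuations are gross substitutes, so the theorem follows from Lemmas 5.1 and 5.4.

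### 5.1 Gross Substitutes: Algorithm

**Lemma 5.1.** *There is an absolute constant $k_0$ such that, for $k\ge k_0$ and gross substitutes buyers, some algorithm obtains $\mathbb E[\mathrm{ALG}]\ge(1-k^{-k/20})\,\mathrm{OPT}$.*

Set
$$K=k/2,\qquad\delta=K^{-1/5},\qquad L=\lceil\delta^{-2}\rceil,\qquad z_0=\delta/L,\qquad N_0=\lceil z_0^{-1}\ln(1/z_0)\rceil .$$
Thus $N_0=O(K^{3/5}\ln K)$ and $(1-z_0)^{N_0}\le z_0$. We first work with a random-order stream of $K$ copies of each buyer.

**Bids.** For each valuation profile $\mathbf v$, fix an optimal allocation of all the items. Let $a_i(\mathbf v)$ be a supporting vector of buyer $i$'s bundle, as in (G3). Put $W_j=\sum_ia_{ij}(\mathbf v)$. At most one term in this sum is nonzero, and $\sum_j\mathbb E[W_j]=\mathrm{OPT}$.

When a copy of buyer $i$ arrives with valuation $v$, draw $L$ fresh profiles $\mathbf v^1_{-i},\dots,\mathbf v^L_{-i}$ of the other buyers. Let $a^l=a_i(v,\mathbf v^l_{-i})$. The *bid* of this copy for item $j$ is $b_j=\max_la^l_j$.

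**The single-item game.** In the game for item $j$, a player watches the stream. Each bid for $j$ is *available* independently with probability $1-\delta$, and the player may take any available bid when it arrives.

We say that $V_j$ is *attainable* if a single strategy makes the $s$-th bid taken have expectation at least $V_j$, for every $s\le N_0$. A bid that is never taken counts as $0$.

**Probing processes.** A *$(z,N)$-process* can sell items only by probing them. Each probe succeeds independently with probability $z$. A successful probe must give the item to the current buyer. An item is *live* until it is sold or has been probed $N$ times.

**Lemma 5.2.** *Let $z\le z_0$ and $N\le N_0$, and let $V_j$ be attainable for each $j$. Some $(z,N)$-process has expected welfare at least $(1-(1-z)^N)\sum_jV_j$.*

*Proof.* Consider the following version of the game for item $j$. Taking a bid pays that bid and ends the game with probability $z$, and otherwise counts as a failure. The game also ends after $N$ failures.

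Let $\psi_j(\omega,s)$ be the optimal value after $s$ failures, where $\omega$ lists the types and times of the arrivals so far. We have $\psi_j(\omega,N)=0$. The initial value is at least
$$\sum_{s=1}^Nz(1-z)^{s-1}V_j=\big(1-(1-z)^N\big)V_j .$$
Suppose the next arrival extends $\omega$ to $\omega'$. For $s<N$ define a price $\lambda_j$ by
$$z\lambda_j=\psi_j(\omega',s)-(1-z)\,\psi_j(\omega',s+1).$$
The Bellman equation then reads
$$\psi_j(\omega,s)=\mathbb E\big[\psi_j(\omega',s)+(1-\delta)\,z\,(b_j-\lambda_j)^+\big]. \tag{7}$$

The process prices each live item at $\lambda_j$, with $s$ equal to its number $s_j$ of failed probes. For the current buyer, it starts with $T=\emptyset$. Among the live items not yet probed for this buyer, it probes one with the largest positive value of $v(T+j)-v(T)-\lambda_j$. It adds the item to $T$ on success, and repeats until no such item remains.

Let $R$ be the set of live items whose next probe would succeed. It contains each live item independently with probability $z$. The process runs exactly the greedy algorithm on $R$. By (G1), $v(T)-\lambda(T)=u(R)$, where $u$ is the function in (G2).

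Let $\Delta=\sum_{j\text{ live}}(b_j-\lambda_j)^+$. We claim that
$$\mathbb E\,u(R)\ge(1-\delta)\,z\,\Delta. \tag{8}$$
Partition the live items with $b_j>\lambda_j$ into sets $S_1,\dots,S_L$, so that $b_j=a^l_j$ on $S_l$. By (G3), $\sum_lu(S_l)\ge\Delta$.

Let $R_y$ contain each live item independently with probability $y$, and put $\phi(y)=\mathbb E\,u(R_y)$. By monotonicity and submodularity,
$$\phi'(y)\ge\sum_l\mathbb E\big[u(R_y\cup S_l)-u(R_y)\big]\ge\Delta-L\,\phi(y).$$
Hence $\phi(z)\ge(1-e^{-Lz})\Delta/L$. Since $Lz\le\delta$, this proves (8).

Now consider the potential $\sum_{j\text{ live}}\psi_j(\omega',s_j)$. A probe of $j$ lowers it by $z\lambda_j$ in expectation, and sells $j$ with probability $z$. So the probes for the current buyer lower it by $\mathbb E\,\lambda(T)$ in expectation. By (7) and (8), the welfare so far plus the potential is a submartingale. The final potential is zero, which proves the lemma. ∎

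**Lemma 5.3.** *For large $k$, the value $V_j=\big(1-2^K(4\delta)^{K-N_0}\big)\mathbb E[W_j]$ is attainable.*

*Proof.* Fix $j$, and write $W=W_j$ and $x_0=Q_\delta(W)$. Let $\beta_i$ be the bid of one copy of buyer $i$. We first show that
$$q:=\prod_i\Pr[\beta_i<x_0]\le2\delta. \tag{9}$$
This is trivial if $x_0=0$. Otherwise let $y_i=\Pr[a_{ij}(\mathbf v)\ge x_0\mid v_i]$, so that $q=\mathbb E\prod_i(1-y_i)^L$.

Either $W<x_0$, or $a_{ij}(\mathbf v)\ge x_0$ for some $i$. Using $Ly(1-y)^L\le1-(1-y)^L$, we obtain
$$q\le\delta+\sum_i\mathbb E\big[y_i(1-y_i)^L\big]\le\delta+\frac1L\sum_i\Pr[\beta_i\ge x_0]\le\delta+\frac{\ln(1/q)}L .$$
If $q>2\delta$, the last expression is at most $\delta+\delta^2\ln(1/\delta)\le2\delta$, a contradiction. This proves (9).

Next we mark some bids. A copy of buyer $i$ is eligible if $i$ receives item $j$ in its first sampled profile. An eligible copy is *marked* if $a_j^1>x_0$, and it is marked with a fixed probability if $a^1_j=x_0$.

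We have $\Pr[W>x_0]\le1-\delta\le\Pr[W\ge x_0]$. So we can choose that probability to make the following hold, where each sum runs over one copy of each buyer:
$$\sum_i\Pr[\text{marked}]=1-\delta,\qquad\sum_i\mathbb E\big[(a^1_j-x_0)\mathbf 1[\text{marked}]\big]=\mathbb E(W-x_0)^+. \tag{10}$$

Let $t_0=\delta/2$. Before time $t_0$, the player takes every available marked bid. Afterwards, the player takes every available bid that is at least $x_0$. Every bid taken is thus at least $x_0$. We bound this base value and the excess over it separately.

**The base value.** Group the copies into $K$ independent profiles. By (9), each profile contains an available bid of at least $x_0$ after time $t_0$ with probability at least $(1-2\delta)(1-t_0)(1-\delta)\ge1-4\delta$. So fewer than $N_0$ bids are taken with probability at most $2^K(4\delta)^{K-N_0}$.

**The excess.** Call an available marked bid a *hit*. Let $p_c$ be the probability that copy $c$ is a hit. By (10), $\Lambda:=\sum_cp_c=K(1-\delta)^2$. Let $n_c(t)$ count the hits before time $t$ among the copies other than $c$, and define $n_{c,c'}(t)$ similarly. For $t\le t_0$,
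$$\frac d{dt}\Pr[n_c(t)\ge s]=\sum_{c'\ne c}p_{c'}\Pr[n_{c,c'}(t)=s-1]\le\frac\Lambda{1-t_0}\Pr[n_c(t)=s-1].$$

The variable $n_c(t_0)$ is a sum of independent indicators, with mean at least $K\delta/4\ge2N_0$. By Chebyshev's inequality, it is below $N_0$ with probability at most $16/(K\delta)\le\delta/2$. Therefore, for every $s\le N_0$,
$$\int_0^{t_0}\Pr[n_c(t)=s-1]\,dt\ge\frac{(1-\delta/2)^2}\Lambda\ge\frac1{K(1-\delta)} .$$
Given that $c$ is a hit with any particular bid, this integral is the probability that it arrives before $t_0$ and is the $s$-th bid taken.

Now sum over $c$. By (10), the expected excess of all the hits together is at least $K(1-\delta)\,\mathbb E(W-x_0)^+$. So the $s$-th bid taken has expected excess at least $\mathbb E(W-x_0)^+$.

Since $\mathbb E[W]\le x_0+\mathbb E(W-x_0)^+$, the two bounds prove the lemma. ∎

*Proof of Lemma 5.1.* For each buyer, choose in advance a uniformly random half of her $k$ arrival positions. This splits the input into two random-order streams, each with $K$ copies of every buyer.

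Give each item an independent geometric variable $\rho_j$, with $\Pr[\rho_j=s]=z_0(1-z_0)^{s-1}$ for $s\ge1$. Let $z_1=(1-z_0)^{N_0}\le z_0$. Run two processes from Lemma 5.2:

1. On the first stream, run the $(z_0,N_0)$-process. Its $s$-th probe of $j$ succeeds exactly when $\rho_j=s$.
2. On the second stream, run the $(z_1,1)$-process. Its probe of $j$ succeeds exactly when $\rho_j>N_0$.

Neither process sees the other's history. So each one, taken alone, has the probe distribution required by Lemma 5.2.

The first process sells only items with $\rho_j\le N_0$, and the second sells only items with $\rho_j>N_0$. Hence the combined allocation is feasible. Its expected welfare is at least
$$(1-z_1)\sum_jV_j+z_1\sum_jV_j=\big(1-2^K(4\delta)^{K-N_0}\big)\,\mathrm{OPT}.$$
The error term is $k^{-(1/10-o(1))k}$, which is at most $k^{-k/20}$ for large $k$. ∎

### 5.2 Gross Substitutes: Hardness

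**Lemma 5.4.** *For every $k$, there is an instance with unit-demand buyers and item values in $\{0,1\}$ on which every algorithm loses at least a fraction $(4ek^2)^{-k}/(2k)$ of $\mathrm{OPT}$.*

*Proof.* Let $m=2^d$ be the least power of two greater than $k$, so $m\le2k$. The items are the leaves of a complete binary tree of depth $d$.

Each internal node has a buyer. She picks one of her two subtrees uniformly at random, values its leaves at $1$, and values all other items at $0$. One further buyer, the *universal* buyer, values every item at $1$.

The prophet always obtains $m$. By induction, the buyers inside any subtree can be matched to all but one of its leaves, since the buyer at its root takes the leaf left over on her chosen side. The universal buyer takes the last leaf.

With probability $\binom{mk}k^{-1}\ge(em)^{-k}$, the first $k$ arrivals are the copies of the universal buyer. They obtain total value at most $k<m$. Match each of them to one item of her bundle, if the bundle is nonempty, and fix an unmatched leaf $j$.

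The choice of $j$ is independent of all later valuations. With probability $2^{-dk}=m^{-k}$, every copy of every ancestor of $j$ picks the subtree that avoids $j$. Then no later buyer values $j$, and the welfare is at most $m-1$.

The expected loss is therefore at least $(em^2)^{-k}\ge(4ek^2)^{-k}$, while $\mathrm{OPT}=m\le2k$. ∎

## References

1. J. Brustle, J. Correa, P. Dütting, V. Verdugo. The competition complexity of dynamic pricing. *Mathematics of Operations Research*, 2024.
2. J. Brustle, J. Correa, P. Dütting, T. Ezra, M. Feldman, V. Verdugo. The competition complexity of prophet inequalities. arXiv:2402.11084.
3. J. Bulow, P. Klemperer. Auctions versus negotiations. *American Economic Review*, 1996.
4. S. Chawla, J. Hartline, D. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
5. A. Dress, W. Terhalle. Well-layered maps: a class of greedily optimizable set functions. *Applied Mathematics Letters*, 1995. (Source of (G1).)
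6. S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research*, 2003. (Equivalence of gross substitutes and M♮-concavity.)
7. A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, S. M. Weinberg. The competition complexity of auctions: a Bulow–Klemperer result for multi-dimensional bidders. EC 2017.
8. S. Ehsani, M. Hajiaghayi, T. Kesselheim, S. Singla. Prophet secretary for combinatorial auctions and matroids. SODA 2018.
9. T. Ezra, T. Garbuz. The competition complexity of prophet inequalities with correlations. arXiv:2409.06868.
10. T. Ezra, T. Garbuz. The competition complexity of prophet secretary. arXiv, November 2024.
11. M. Feldman, O. Svensson, R. Zenklusen. Online contention resolution schemes. SODA 2016.
12. M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
13. R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan, Y. Zhong. Improved online correlated selection. arXiv:2106.04224.
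14. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*, 1960.
15. J. Hartline, T. Roughgarden. Simple versus optimal mechanisms. EC 2009.
16. R. Kleinberg, S. M. Weinberg. Matroid prophet inequalities. STOC 2012.
17. K. Murota. *Discrete Convex Analysis*, Chapters 6 and 11. SIAM, 2003.
18. R. Paes Leme. Gross substitutability: an algorithmic survey. *Games and Economic Behavior*, 2017.
19. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
20. S. Singla. The price of information in combinatorial optimization. SODA 2018.
21. J. Vondrák. *Submodularity in Combinatorial Optimization*. PhD thesis, Charles University, 2007.
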